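\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fdefinition}[ftheorem]{Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\bG}{\mathbf G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cEnd}{\mathcal E nd\,}

\begin{document}
\title{Splitting of vector bundles on group completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
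\maketitle

\begin{abstract}
We prove splitting criteria for arbitrary vector bundles on the wonderful compactification $X$ of an adjoint semisimple group, in answer to a problem raised by S.~Kato. For $PGL_{r+1}$, a bundle of rank at most $r$ splits if, and only if, its module of twisted sections is Cohen--Macaulay over the Cox ring. This is Kato's splitting theorem with Horrocks' hypothesis in place of equivariance, and the bound is optimal for $r\ge2$. In types $B$, $C$, $D$, $E$ we obtain the bound $r-1$. We also show that a bundle $E$ of any rank splits if, and only if, the single group $H^1(X,\cEnd E\otimes\Omega^1_X(\log D))$ vanishes, where $D$ is the boundary.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be an adjoint semisimple group of rank $r$ over an algebraically closed field $k$ of characteristic zero. Let $X$ be its wonderful compactification \cite{DP}, with boundary divisor $D$ and closed orbit $Y$. A vector bundle \emph{splits} if it is a direct sum of line bundles.

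Kato \cite{Ka1} described the bi-equivariant vector bundles on $X$ by filtered representations. He deduced that for simple $G$ those of rank at most $r$ split. He noted that he knew no non-equivariant counterpart of his splitting theorem, and he raised the problem of finding a criterion for arbitrary bundles, like those of Horrocks \cite{Ho} and Ottaviani \cite{Ot}. The difficulty is that for $r\ge2$ some line bundles on $X$ have intermediate cohomology \cite{Ka2,Tc}.

On a projective space, Horrocks' hypothesis says that the module of twisted sections is Cohen--Macaulay. In this form it makes sense on $X$.

\begin{fdefinition}
For a vector bundle $E$ on $X$, we put
$$R:=\bigoplus_{L\in\Pic X}H^0(X,L),\qquad M(E):=\bigoplus_{L\in\Pic X}H^0(X,E\otimes L).$$
For simple $G$, we put
$$a(G):=\begin{cases} r&\text{in type }A_r,\\ r-1&\text{in types }B_r,\,C_r,\,D_r,\,E_r,\\ 2&\text{in types }F_4,\,G_2.\end{cases}$$
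\end{fdefinition}

Our main result makes no assumption on the symmetry of the bundle.

\begin{ftheorem}[cf. Theorem \ref{main} and Proposition \ref{sharp}]\label{A}
Let $G$ be simple and let $E$ be a vector bundle on $X$ of rank at most $a(G)$. Then $E$ splits if, and only if, $M(E)$ is a Cohen--Macaulay $R$-module. For $G=PGL_{r+1}$ with $r\ge2$, the statement fails in rank $r+1$.
\end{ftheorem}

In fact we only need $M(E)$ to be locally free on the smooth locus of $\Spec R$, which is Vinberg's monoid \cite{Br1}. In the lowest ranks this gives a criterion of exactly Horrocks' shape.

\begin{ftheorem}[= Corollary \ref{low}]
A bundle $E$ of rank two on $X$ splits if, and only if, $H^1(X,E\otimes L)=0$ for every line bundle $L$. If $G$ is simple and $a(G)\ge3$, then a bundle $E$ of rank three splits if, and only if, $H^1(X,E\otimes L)=H^2(X,E\otimes L)=0$ for every $L$.
\end{ftheorem}

Kato suggested approaching the general problem through infinitesimal deformations. This succeeds in every rank once the deformations are twisted by logarithmic forms.

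\begin{ftheorem}[= Theorem \ref{all}]\label{C}
For a vector bundle $E$ on $X$, the following are equivalent:
\begin{enumerate}
\item $E$ splits;
\item $H^1(X,\cEnd E\otimes\Omega^1_X(\log D))=0$;
\item $E$ has a connection with logarithmic poles along $D$;
\item $E|_Y$ is a direct sum of line bundles which extend to $X$.
\end{enumerate}
\end{ftheorem}

For the other complete regular embeddings of reductive groups, we combine logarithmic connections with Kato's classification and reduce the splitting problem to the toric case (Theorem \ref{regular}).

The idea of the proof of Theorem \ref{A} is as follows. In type $A$, the variety $X$ is an iterated blow-up of a projective space. Each blow-up appears in the smooth locus of $\Spec R$ as a deformation to the normal cone. On $Y$, the bundle $E$ is therefore obtained from a split bundle by repeatedly taking a filtration and reassembling its graded pieces. In low rank, Schubert calculus forces all these filtrations to split. For the other types we apply this to a Levi subgroup of type $A_{r-1}$, and we cross the last node of the Dynkin diagram by computing a second Chern class in two ways.

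We now indicate the closest earlier work. Horrocks-type criteria are known on products of projective spaces \cite{EES} and on toric varieties \cite{BS,Sa}. Criteria on $\PP^n$ in terms of $\cEnd E$ are due to Kempf \cite{Ke} and Luk--Yau \cite{LY}. Our restriction argument in \S\ref{restr} adapts that of Horrocks for a hyperplane (see \cite{Ba} for ample divisors). Proposition \ref{tango} is a variant, for split bundles, of Tango's argument on maps to Grassmannians \cite{Ta}, in the form given to it in \cite{MOS}. On toric varieties, the link between equivariance and logarithmic connections is found in \cite{Kl,BMS}.

Two things are not achieved here. First, outside type $A$ our bound is smaller than Kato's equivariant one, and we do not know the optimal value. Second, we do not prove that bundles of low rank split unconditionally. For rank two and $G=PGL_n$ with $n\ge3$, that would imply Hartshorne's splitting conjecture on $\PP^{n^2-1}$.

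The paper is arranged as follows. In \S\ref{notation} we fix notation and collect known facts. In \S\ref{found} we reduce splitting to the closed orbit and study bundles there. In \S\ref{red} we follow our hypothesis through Levi subgroups and blow-downs. The main theorem is proved in \S\ref{MT}. Its consequences and the criteria in arbitrary rank are in \S\ref{cons}.

\section{Notation and Terminology}\label{notation}

\subsection{Notation on algebraic groups}

Unless stated otherwise, $G$ is adjoint semisimple. Let $\tilde G$ be its simply connected cover and put $\bG:=\tilde G\times\tilde G$. Fix opposite Borel subgroups $B,B^-$ with common torus $T$, and write $\g=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n$. Put $S:=\{1,\dots,r\}$. For $J\subset S$, let $P_J\supset B$ and $P_J^-\supset B^-$ be the parabolic subgroups whose Levi factor has the simple roots $\alpha_j$, $j\in J$.

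Let $\Lambda$ be the weight lattice, $\omega_i$ the fundamental weights, and $\rho:=\sum\omega_i$. For $\lambda\in\Lambda$ we put $\lambda_i:=\langle\alpha_i^\vee,\lambda\rangle$. We write $\mu\le\lambda$ if $\lambda-\mu\in\sum\mathbb Z_{\ge0}\alpha_i$. For dominant $\lambda$, let $V_\lambda$ be the simple $\tilde G$-module of highest weight $\lambda$, and let $C_\lambda\cong V_\lambda^*\boxtimes V_\lambda$ be its space of matrix coefficients.

Let $\cL^+(\lambda)$ on $G/B$ and $\cL^-(\lambda)$ on $G/B^-$ be the line bundles with weights $-\lambda$ and $\lambda$ at the base points. By the Borel--Weil--Bott theorem, they have sections only for dominant $\lambda$, namely $V_\lambda^*$ and $V_\lambda$. They have no higher cohomology when $\lambda+\rho$ is dominant.

\subsection{Notation on the wonderful compactification}\label{wond}

We use the following facts. See \cite{DP} and \cite[Chapter 6]{BK} for (W1)--(W3), and \cite{Va} for (W4).

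\begin{itemize}
\item[(W1)] $X$ is smooth and projective, and $D=D_1+\dots+D_r$ has simple normal crossings. The orbit closures are $X^J:=\bigcap_{i\notin J}D_i$ for $J\subset S$. There is an equivariant fibration $p_J:X^J\to G/P_J\times G/P_J^-$. Its fiber $F_J$ over the base point is the wonderful compactification of the adjoint group with Dynkin diagram $J$. In particular $F_{\{i\}}\cong\PP^3$, and $Y=X^\emptyset=G/B\times G/B^-$ is the only closed orbit.
\item[(W2)] There is an isomorphism $\Lambda\to\Pic X$, $\lambda\mapsto L_\lambda$, such that $L_\lambda|_Y=\cL^+(\lambda)\boxtimes\cL^-(\lambda)$. The divisor $D_i$ is cut out by an invariant section $t_i$ of $L_{\alpha_i}$. The bundle $L_\lambda$ is ample when all $\lambda_i>0$. Restriction to $F_J$ forgets the coordinates $\lambda_i$ with $i\notin J$.
\item[(W3)] The pullbacks of the $L_\lambda$ to $\tilde G$ have compatible equivariant trivializations in which $t_i=1$. With these, $H^0(X,L_\lambda)=\bigoplus C_\mu$, the sum over dominant $\mu\le\lambda$. For dominant $\lambda$, the summand $C_\lambda$ restricts isomorphically onto $H^0(Y,L_\lambda)$.
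\item[(W4)] For $G=PGL_n$, there are equivariant blow-ups
$$X=X_{n-2}\to\dots\to X_1\to X_0=\PP(\mathrm{Mat}_n).$$
The center of $X_l\to X_{l-1}$ is the strict transform of the locus of matrices of rank at most $l$. It is smooth and connected, of codimension at least four.
\end{itemize}

We write $p_i$ for $p_{\{i\}}$, and we keep the letter $p_J$ for its restriction to $Y$. The fibers of $p_i$ in $Y$ are quadrics $\PP^1\times\PP^1\subset\PP^3$, on which $L_\lambda$ restricts to $\cO(\lambda_i,\lambda_i)$. We call the lines on these quadrics \emph{$i$-lines}.

For a bundle $E$ on $X^J$, we put $H^q_*(X^J,E):=\bigoplus_{\lambda\in\Lambda}H^q(X^J,E\otimes L_\lambda)$.

\subsection{Cox rings and the condition (F)}

Let $W$ be a smooth projective variety whose Picard group is free of finite rank and whose Cox ring $R(W)$ is finitely generated. The universal torsor $q:\hat W\to W$ is an open subset of the normal variety $\Spec R(W)$, with complement $Z$ of codimension at least two \cite[\S1.6]{ADHL}. For a vector bundle $E$ on $W$, the module
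$$M(E):=\bigoplus_{L\in\Pic W}H^0(W,E\otimes L)=H^0(\hat W,q^*E)$$
is finitely generated and reflexive, and it is locally free on $\hat W$. This applies to $X$, whose Cox ring $R$ is finitely generated and Cohen--Macaulay \cite{Br1}.

\begin{definition}
The bundle $E$ \emph{satisfies} (F) if $M(E)$ is locally free on the smooth locus of $\Spec R(W)$.
\end{definition}

On a projective space, (F) is equivalent to splitting, because graded projective modules over a polynomial ring are free. On $X$, the condition (F) is preserved under translation by $\bG$.

\begin{lemma}\label{toF}
Let $E$ be a bundle of rank $m$ on $X$. Each of the following implies {\rm(F)}:
\begin{enumerate}
\item $M(E)$ is Cohen--Macaulay;
\item $H^q_*(X,E)=0$ for $1\le q\le m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case 1) is the Auslander--Buchsbaum formula. In case 2), the local cohomology $H^q_Z(M(E))$ vanishes for $q\le m$. Hence $M(E)$ has depth at least $m+1$ at every point of $Z$, and so it satisfies Serre's condition $(S_{m+1})$. The syzygy theorem \cite{EG} states that a finitely generated module of rank $m$ satisfying $(S_{m+1})$ over a regular local ring containing a field is free.
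\end{proof}

\section{Foundational results}\label{found}

\subsection{Restriction to the closed orbit}\label{restr}

\begin{definition}
A vector bundle on $Y$ is \emph{diagonal} if it is a direct sum of bundles $L_\lambda|_Y$. We use the same word on the fibers of $p_J$ in $Y$, which are the closed orbits of the fibers of $p_J$ in $X^J$.
\end{definition}

\begin{lemma}\label{ext}
We have $H^1_*(Y,\cO)=0$. Hence an extension of diagonal bundles is diagonal.
\end{lemma}

\begin{proof}
If $\lambda$ is dominant, neither of $\cL^\pm(\lambda)$ has $H^1$. Otherwise neither has $H^0$. Apply the K\"unneth formula.
\end{proof}

\begin{lemma}\label{nak}
Let $E$ be a bundle on $X$ with $H^1_*(Y,E)=0$. Then $H^1_*(X^J,E)=0$ for every $J$, and $H^2_*(X,E)=0$. For $j\in J$, the sequence
$$0\to H^0_*(X^J,E)\xrightarrow{\ t_j\ }H^0_*(X^J,E)\to H^0_*(X^{J\setminus\{j\}},E)\to0$$
is exact.
\end{lemma}

\begin{proof}
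We prove the first assertion by induction on $|J|$. Let $J\ne\emptyset$. By the induction hypothesis, each $t_j$ with $j\in J$ acts surjectively on $H^1_*(X^J,E)$. Let $\beta$ be the sum of the positive roots supported on $J$. Then $H^1(X^J,E\otimes L_\lambda)$ is a quotient of $H^1(X^J,E\otimes L_{\lambda-N\beta})$ for every $N\ge0$.

The bundle $L_\beta$ is $p_J$-ample, and the fibers of $p_J$ have dimension at least three. By Serre duality and Serre vanishing along the fibers, $R^qp_{J*}(E\otimes L_{\lambda-N\beta})=0$ for $q\le1$ and $N\gg0$. This proves the first assertion, and the exact sequences follow.

Since $H^1_*(D_j,E)=0$, each $t_j$ acts injectively on $H^2_*(X,E)$. Thus $H^2(X,E\otimes L_\lambda)$ embeds in $H^2(X,E\otimes L_{\lambda+2N\rho})$, which is zero for $N\gg0$.
\end{proof}

In particular, no line bundle on $X$ has $H^1$ or $H^2$, in agreement with \cite{Ka2,Tc}.

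\begin{proposition}\label{closed}
A bundle $E$ on $X$ splits if, and only if, $E|_Y$ is diagonal.
\end{proposition}

\begin{proof}
Suppose that $E'|_Y\cong E|_Y$ for a split bundle $E'$. By Lemma \ref{nak} applied to $E'^\vee\otimes E$, this isomorphism extends to a map $\varphi:E'\to E$. The line bundle $\det E\otimes\det E'^\vee$ is trivial on $Y$, hence on $X$ by (W2). Its section $\det\varphi$ is nonzero, so it vanishes nowhere. The converse is clear.
\end{proof}

\subsection{Filtrations along the lines}

\begin{lemma}\label{lines}
A bundle $E$ on $Y$ which is trivial on all $i$-lines, for all $i\in S$, is trivial.
\end{lemma}

\begin{proof}
Let $h:Z_N\to Y$ be a Bott--Samelson resolution of the flag variety $Y$. Each $Z_l\to Z_{l-1}$ is a $\PP^1$-bundle with a section compatible with the maps to $Y$, and its fibers map isomorphically onto $i$-lines. So the pullback of $E$ to $Z_l$ comes from its pullback to $Z_{l-1}$. Hence $h^*E$ is trivial, and so is $E=h_*h^*E$.
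\end{proof}

Call a bundle $E$ on $Y$ \emph{$i$-diagonal} if its restriction to every fiber of $p_i$ is a direct sum of bundles $\cO(a,a)$. Such direct sums are rigid, so the integers $a$ and their multiplicities do not depend on the fiber. If $a$ is the largest of them, then
$$p_i^*p_{i*}(E\otimes L_{-a\omega_i})\otimes L_{a\omega_i}\to E$$
is the inclusion of a subbundle, by cohomology and base change. Repeating this for the quotient, we obtain a filtration by subbundles $E^i_{\ge a}$. Its graded piece $\gr^i_aE$ restricts on each fiber to a sum of copies of $\cO(a,a)$.

\begin{lemma}\label{surface}
Let $i\ne j$. Let $E$ be $i$-diagonal and trivial on all $j$-lines. Then every $\gr^i_aE$ is trivial on all $j$-lines.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat a $j$-line $\{x\}\times C'$ with $C'\subset G/B^-$. Let $C$ be the fiber of $G/B\to G/P_{\{i\}}$ through $x$. We compute $\mathrm{ch}_2(E)$ on $C\times C'\cong\PP^1\times\PP^1$ in two ways.

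First, $E$ is pulled back from $C$ there, so $\mathrm{ch}_2(E)=0$. Second, $\gr^i_aE$ restricts to $\cO_C(a)\boxtimes N_a$, where $N_a$ is its restriction to $\{x\}\times C'$. Therefore $\sum_aa\deg N_a=0$. Since also $\sum_a\deg N_a=0$, summation by parts gives
$$\sum_a\deg\bigl(E^i_{\ge a}|_{\{x\}\times C'}\bigr)=0.$$
A subbundle of a trivial bundle on $\PP^1$ has degree at most zero, with equality only if it is constant. Hence every $E^i_{\ge a}$ is constant on $\{x\}\times C'$.
\end{proof}

\subsection{Subbundles of diagonal bundles}

In this subsection $G=PGL_n$, so that $r=n-1$. The first lemma is known (cf. \cite{MOS}); we include its short proof.

\begin{lemma}\label{meet}
Two nonempty closed subvarieties of $Y$ whose codimensions add up to at most $n-1$ have a common point.
\end{lemma}

\begin{proof}
Their classes are nonzero nonnegative combinations of Schubert classes, and products of Schubert classes are effective. Since $Y$ is a product of two flag varieties, it suffices to show that $\sigma_u\sigma_v\ne0$ on $G/B$ when $\ell(u)+\ell(v)\le n-1$. Here $\sigma_u$ is the Schubert class of codimension $\ell(u)$.

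The product is nonzero if $u\le w_0v$, where $w_0$ is the longest element. This inequality may be tested on the Grassmannians. On the Grassmannian of $d$-planes, $u$ and $v$ give partitions $a,b$ in a $d\times(n-d)$ box with $|a|\le\ell(u)$ and $|b|\le\ell(v)$. The test fails only if $a_l+b_{d+1-l}>n-d$ for some $l$. In that case both terms are positive, and
$$|a|+|b|\ge(a_l+l-1)+(b_{d+1-l}+d-l)\ge n,$$
contrary to our assumption.
\end{proof}

\begin{proposition}\label{tango}
Let $E$ be a diagonal bundle on $Y$ of rank at most $n-1$. For every filtration of $E$ by subbundles, the graded pieces are diagonal.
\end{proposition}

\begin{proof}
It suffices to treat an exact sequence $0\to A\to E\to Q\to0$ of nonzero bundles. We use induction on $\rk E$. Write $E=L\oplus E'$ with $L=L_\lambda|_Y$ and $E'$ diagonal. Let $Z_1$ be the zero locus of $A\to L$, and let $Z_2$ be that of $L\to Q$. If they are nonempty, their codimensions are at most $\rk A$ and $\rk Q$, respectively.

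At a point of $Z_2$, the fiber of $A$ contains that of $L$, so $A\to L$ is nonzero. Thus $Z_1\cap Z_2=\emptyset$, and one of the two is empty by Lemma \ref{meet}. Dualizing the sequence interchanges them, so we may assume $Z_1=\emptyset$. Then $A':=\ker(A\to L)$ fits into an exact sequence of bundles $0\to A'\to E'\to Q\to0$. By induction, $A'$ and $Q$ are diagonal. So is $A$, by Lemma \ref{ext}.
\end{proof}

\section{Levi subgroups and blow-downs}\label{red}

\subsection{Restriction to a fiber}

\begin{proposition}\label{levi}
If a bundle $E$ on $X$ satisfies {\rm(F)}, then so does its restriction to every fiber of $p_J:X^J\to G/P_J\times G/P_J^-$.
\end{proposition}

\begin{proof}
By translation, it suffices to treat $F_J$. We first show that $R(F_J)$ is a quotient of a localization of $R$ by a regular sequence.

By Lemma \ref{nak}, the $t_i$ with $i\notin J$ form a regular sequence in $R$, with quotient $H^0_*(X^J,\cO)$. For $i\notin J$, let $f_i\in C_{\omega_i}$ be a $B^-\times B$-eigenvector, and let $f$ be the product of these $f_i$. On $X^J$, the section $f_i$ is pulled back from the base of $p_J$. The locus $f\ne0$ is the preimage of the big cell $\Omega$, which is an affine space. A unipotent subgroup of $\bG$ acts simply transitively on $\Omega$. It identifies this preimage with $\Omega\times F_J$, and each $L_\lambda$ with a pullback from $F_J$. Hence
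$$H^0_*(X^J,\cO)[f^{-1}]\cong k[\Omega][f_i^{\pm1};\,i\notin J]\otimes R(F_J).$$
We complete our regular sequence by the coordinates of $\Omega$ and the elements $f_i-1$.

It follows that $\Spec R$ is smooth at every smooth point of $\Spec R(F_J)$. So $M(E)\otimes_RR(F_J)$ is locally free at these points. Its natural map to the reflexive module $M(E|_{F_J})$ is an isomorphism on $\hat F_J$, that is, outside codimension two. Therefore the map is an isomorphism on the whole smooth locus.
\end{proof}

Taking $J=\{i\}$, we obtain the following.

\begin{corollary}\label{idiag}
If $E$ satisfies {\rm(F)}, then $E|_Y$ is $i$-diagonal for every $i\in S$.
\end{corollary}

\subsection{Descent along a blow-up}

\begin{proposition}\label{blow}
Let $\pi:W'\to W$ be the blow-up of a smooth projective variety along a smooth connected subvariety $C$ of codimension at least two, with exceptional divisor $C'$. Assume that $\Pic W$ is free of finite rank and that $R(W')$ is finitely generated. Let $E'$ be a bundle on $W'$ which satisfies {\rm(F)}. Then there are a bundle $E$ on $W$ of the same rank and bundles $N_a$ $(a\in\mathbb Z)$ on $C$ such that:
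\begin{enumerate}
\item $R(W)$ is finitely generated and $E$ satisfies {\rm(F)};
\item $E|_C$ has a filtration with graded pieces $N_a$;
\item $E'|_{C'}$ has a filtration with graded pieces $\pi^*N_a\otimes\cO(aC')|_{C'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be the ideal of $C$, with $I^a:=\cO_W$ for $a\le0$. Consider the deformation to the normal cone
$$\mathcal D:=\Spec_W\bigoplus_{a\in\mathbb Z}I^a.$$
It is a smooth variety with an action of $\Gm$. Let $t$ be the element $1$ in degree $-1$. The locus $t\ne0$ is $W\times\Gm$, and the locus $t=0$ is the total space $\mathcal N$ of the normal bundle of $C$. The elements of positive degree cut out $C\times\mathbb A^1$, which meets $\mathcal N$ along its zero section. The complement of $C\times\mathbb A^1$ is a $\Gm$-torsor over $W'$.

The graded module $\bigoplus_a\pi_*E'(-aC')$ defines an equivariant sheaf $\mathcal E$ on $\mathcal D$ which extends the pullback of $E'$. We have
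$$R(W')=\bigoplus_{L\in\Pic W}H^0(\mathcal D,L),\qquad M(E')=\bigoplus_{L\in\Pic W}H^0(\mathcal D,\mathcal E\otimes L).$$
Localize at sections of ample line bundles on $W$. We see that the smooth variety $\hat W\times_W\mathcal D$ is open in $\Spec R(W')$, and that $M(E')$ restricts on it to the pullback of $\mathcal E$. By (F), the sheaf $\mathcal E$ is a vector bundle.

Let $E$ be the restriction of $\mathcal E$ to $t=1$. Then
$$R(W')[t^{-1}]=R(W)[t^{\pm1}],\qquad M(E')[t^{-1}]=M(E)[t^{\pm1}],$$
which gives 1).

Let $N_a$ be the component of degree $a$ of $\mathcal E|_{C\times\{0\}}$. Both $C\times\mathbb A^1$ and $\mathcal N$ are vector bundles over $C$ on which $\Gm$ acts by a scaling. On each of them, filter $\mathcal E$ by the degrees of its generators. By the graded Nakayama lemma, the graded pieces are the pullbacks of the $N_a$. Restricting the first filtration to $C\times\{1\}$ gives 2). Descending the second to $C'=(\mathcal N\setminus C)/\Gm$ gives 3).
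\end{proof}

\section{Main theorem}\label{MT}

\begin{theorem}\label{main}
Let $E$ be a vector bundle of rank $m$ on $X$. Assume that $m\le2$, or that $G$ is simple and $m\le a(G)$. Then the following are equivalent:
\begin{enumerate}
\item $E$ splits;
\item $M(E)$ is a Cohen--Macaulay $R$-module;
\item $E$ satisfies {\rm(F)}.
\end{enumerate}
\end{theorem}

Since $R$ is Cohen--Macaulay, 1) implies 2). By Lemma \ref{toF}, 2) implies 3). In the next three subsections we assume (F) and prove that $E|_Y$ is diagonal. This suffices by Proposition \ref{closed}.

\subsection{Type $A$}\label{typeA}

Let $G=PGL_n$ and $m\le n-1$. Put $E_{n-2}:=E$. Applying Proposition \ref{blow} to the blow-ups in (W4), we obtain bundles $E_l$ of rank $m$ on $X_l$, all satisfying (F). Let $q_l:Y\to X_l$ be the natural map. We show by induction on $l$ that $q_l^*E_l$ is diagonal. For $l=0$ this holds because $E_0$ splits on the projective space $X_0$.

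Let $l\ge1$. The preimage in $X$ of the exceptional divisor $C'$ of $X_l\to X_{l-1}$ is closed, nonempty and $\bG$-stable, so it contains $Y$. Thus $q_l$ maps $Y$ into $C'$, and $q_{l-1}$ maps $Y$ into the center $C$.

By Proposition \ref{blow} 2), the bundles $q_{l-1}^*N_a$ are the graded pieces of a filtration of the diagonal bundle $q_{l-1}^*E_{l-1}$. They are diagonal by Proposition \ref{tango}. By Proposition \ref{blow} 3), the bundle $q_l^*E_l$ is an iterated extension of their twists by line bundles coming from $X$. It is diagonal by Lemma \ref{ext}. The case $l=n-2$ is the result. \qed

\subsection{Types $B$, $C$, $D$ and $E$}

Here $m\le r-1$. Choose $j\in S$ such that $J:=S\setminus\{j\}$ has type $A_{r-1}$. By Proposition \ref{levi} and \S\ref{typeA}, the bundle $E|_Y$ is diagonal on every fiber of $p_J$. By Corollary \ref{idiag}, it is $j$-diagonal.

Proposition \ref{tango}, applied on the fibers of $p_J$, shows that each $\gr^j_a(E|_Y)$ is diagonal on these fibers. Moreover, $\gr^j_a(E|_Y)\otimes L_{-a\omega_j}$ is trivial on all $j$-lines. In view of Lemma \ref{ext}, it remains to prove the following.

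\begin{lemma}
A bundle $A$ on $Y$ which is diagonal on the fibers of $p_J$ and trivial on all $j$-lines is diagonal.
\end{lemma}

\begin{proof}
We use induction on the rank. The bundle $A$ is $i$-diagonal for every $i\in J$. If each of the corresponding filtrations has a single step, then some $A\otimes L_\lambda$ is trivial by Lemma \ref{lines}.

Otherwise, choose $i\in J$ such that the bundles $\gr^i_aA$ have smaller rank than $A$. On a fiber of $p_J$, the bundle $\gr^i_aA$ is the sum of those summands $L_\lambda$ of $A$ for which $\lambda_i=a$. It is trivial on all $j$-lines by Lemma \ref{surface}. Hence it is diagonal by induction, and Lemma \ref{ext} completes the proof.
\end{proof}

\subsection{Rank two}

Let $G$ be arbitrary and $m=2$. This also covers the types $F_4$ and $G_2$. By Corollary \ref{idiag}, $E$ restricts to $\cO(a_i,a_i)\oplus\cO(b_i,b_i)$ on the fibers of $p_i$ in $Y$, for some $a_i\ge b_i$. If $a_i=b_i$ for all $i$, we apply Lemma \ref{lines} to a twist of $E$.

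Otherwise, fix $i$ with $a_i>b_i$, and let $A$ be the line subbundle $(E|_Y)^i_{\ge a_i}$. Write $A=\cL^+(\lambda)\boxtimes\cL^-(\mu)$. We have $\lambda_i=\mu_i$, and we claim that $\lambda_j=\mu_j$ for all $j\ne i$.

If $a_j=b_j$, the claim follows from Lemma \ref{surface} applied to $E\otimes L_{-a_j\omega_j}$. Suppose that $a_j>b_j$. On a fiber of $p_j$, the inclusion of $A$ is given by sections of
$$\cO(a_j-\lambda_j,\,a_j-\mu_j)\quad\text{and}\quad\cO(b_j-\lambda_j,\,b_j-\mu_j)$$
without a common zero. If both had zeros, their divisors would be nonempty and disjoint, so they would consist of lines of one and the same ruling. This would force $a_j=b_j$. Hence one of the sections vanishes nowhere, and $\lambda_j=\mu_j$.

Therefore $A$ is diagonal, and so is the quotient $\det E|_Y\otimes A^\vee$. By Lemma \ref{ext}, $E|_Y$ is diagonal. This completes the proof of Theorem \ref{main}. \qed

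\subsection{Optimality in type $A$}

Let $G=PGL_n$ with $n\ge3$, and put $V:=V_{\omega_1}$. The divisor $D_1$ lies over the matrices of rank one. Their images form a line subbundle $\ell\subset V\otimes\cO_{D_1}$. We define
$$\mathcal P:=\ker\bigl(V\otimes\cO_X\to(V\otimes\cO_{D_1})/\ell\bigr).$$
This is an equivariant vector bundle of rank $n$, with determinant $L_{-(n-1)\alpha_1}$.

\begin{proposition}\label{sharp}
The bundle $\mathcal P$ does not split, but $M(\mathcal P)$ is Cohen--Macaulay and $H^1_*(X,\mathcal P)=H^2_*(X,\mathcal P)=0$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal P$ splits, and let $L$ be a summand of maximal degree for some polarization. The summands isomorphic to $L$ span the image of $\mathrm{Hom}(L,\mathcal P)\otimes L$, which is an equivariant subbundle. The fiber $V$ at the identity is a simple $\tilde G$-module, so $\mathcal P\cong L^{\oplus n}$. Then $(n-1)\alpha_1\in n\Lambda$, which contradicts $\langle\alpha_2^\vee,\alpha_1\rangle=-1$.

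The restriction $\mathcal P|_{D_1}$ is an extension of $\ell$ by $((V\otimes\cO_{D_1})/\ell)(-D_1)$. So $\mathcal P|_Y$ is filtered by line bundles which, up to twist by some $L_\lambda$, have the form
$$N=\cL^+(\nu)\boxtimes\cO\quad\text{with }|\nu_i|\le1\text{ for all }i.$$
If one of $\lambda$ and $\lambda+\nu$ is dominant, the other becomes dominant after adding $\rho$. Hence $H^1_*(Y,N)=0$. By Lemma \ref{nak}, we obtain $H^1_*(X,\mathcal P)=H^2_*(X,\mathcal P)=0$. Moreover, $t_1,\dots,t_r$ is a regular sequence on $M(\mathcal P)$, and the quotient is an iterated extension of the modules $H^0_*(Y,N)$. Since $R$ is positively graded by $\lambda\mapsto\langle2\rho^\vee,\lambda\rangle$, it suffices to show that these are maximal Cohen--Macaulay modules over $\bar R:=H^0_*(Y,\cO)$.

Let $\mathbb V$ be the total space of $\bigoplus_iL_{-\omega_i}|_Y$. The map $h:\mathbb V\to\Spec\bar R$ is a resolution of singularities, and $\omega_{\mathbb V}$ is the pullback of $L_{-\rho}$. Denote the pullback of $N$ by the same letter. Then $h_*N$ corresponds to $H^0_*(Y,N)$, because $N\otimes L_\lambda$ has sections only for dominant $\lambda$.

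Let $\lambda$ be dominant. Then $N\otimes L_\lambda$ has no higher cohomology. The same holds for $N^\vee\otimes L_{\lambda-\rho}$. Indeed, its second factor has no cohomology at all unless $\lambda-\rho$ is dominant, and in that case neither factor has higher cohomology. Thus $N$ and $N^\vee\otimes\omega_{\mathbb V}$ have no higher direct images under $h$. By Grothendieck duality, $h_*N$ is maximal Cohen--Macaulay.
\end{proof}

\section{Consequences and further criteria}\label{cons}

\subsection{Horrocks' criterion in ranks two and three}

\begin{corollary}\label{low}
A bundle $E$ of rank two on $X$ splits if, and only if, $H^1_*(X,E)=0$. If $G$ is simple and $a(G)\ge3$, then a bundle $E$ of rank three splits if, and only if, $H^1_*(X,E)=H^2_*(X,E)=0$.
\end{corollary}

\begin{proof}
The conditions are necessary by Lemma \ref{nak}. They are sufficient by Lemma \ref{toF} and Theorem \ref{main}.
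\end{proof}

By Proposition \ref{sharp}, the second assertion fails for $PGL_3$. The first one yields an analogue of Gherardelli's theorem on space curves.

\begin{corollary}
Let $Z\subset X$ be a local complete intersection of codimension two whose canonical bundle extends to $X$. If $H^0(X,L)\to H^0(Z,L)$ is surjective for every line bundle $L$, then $Z$ is the intersection of two divisors.
\end{corollary}

\begin{proof}
Since $H^2_*(X,\cO)=0$, Serre's construction \cite{Ar} realizes $Z$ as the zero scheme of a section of a bundle $E$ of rank two. The sequence $0\to\cO\to E\to I_Z\otimes\det E\to0$ gives $H^1_*(X,E)=0$. Hence $E$ splits.
\end{proof}

\subsection{Logarithmic connections}\label{logc}

In this subsection, $G$ is any connected reductive group and $X$ is a complete regular embedding of $G$ \cite[\S1.2]{Ka1}, with boundary $D$. We let $\tilde G\to G$ be a finite cover by the product of a torus and a simply connected group, and again $\bG:=\tilde G\times\tilde G$. Let $e\in X$ be the identity.

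Put $\cT:=T_X(-\log D)$. The infinitesimal action generates $\cT$ \cite[\S2.1]{Br2}. So we have an exact sequence of equivariant bundles
\begin{equation}\label{iso}
0\to\cS\to(\g\oplus\g)\otimes\cO_X\to\cT\to0.
\end{equation}
The fiber $\cS_x$ is contained in the isotropy algebra of $x$, and $\cS_e$ is the diagonal $\g$.

A \emph{logarithmic connection} on $E$ is a map $\nabla:E\to E\otimes\Omega^1_X(\log D)$ satisfying the Leibniz rule. We do not require it to be integrable. The obstruction to its existence lies in $H^1(X,\cEnd E\otimes\Omega^1_X(\log D))$ (cf. \cite{At}).

\begin{proposition}\label{conn}
A bundle $E$ has a logarithmic connection if, and only if, it has a $\bG$-equivariant structure for which the diagonal $\tilde G$ acts trivially on $E_e$. For such a structure, $\cS_x$ acts trivially on $E_x$ for every $x\in X$.
\end{proposition}

\begin{proof}
Suppose that $E$ is equivariant, and let $\xi\in\g\oplus\g$ act on its sections by the operator $P_\xi$. The rule $\sum f_a\otimes\xi_a\mapsto\sum f_aP_{\xi_a}$ restricts to an equivariant $\cO_X$-linear map $\cS\to\cEnd E$, which gives the isotropy action at each point. If this map vanishes at $e$, it vanishes on $G$, hence on $X$. The rule then factors through $\cT$ and defines a logarithmic connection.

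Conversely, let $\nabla$ be a logarithmic connection on $E$. Direct summands inherit one, so we may assume that $E$ is indecomposable. Then every endomorphism of $E$ is a scalar plus a nilpotent one, and $\mathrm{Aut}\,E$ is the product of $\Gm$ and a unipotent group.

Consider the algebraic group of pairs $(g,\varphi)$, where $g\in\bG$ and $\varphi:g^*E\cong E$. Its Lie algebra consists of the pairs $(\xi,P)$, where $P$ is a first order operator on $E$ with scalar symbol $\xi$. The operators $\nabla_\xi$ show that this group maps onto $\bG$, with kernel $\mathrm{Aut}\,E$. A Levi subgroup of it is a central extension of $\bG$ by $\Gm$. This extension splits by our choice of $\tilde G$. Hence $E$ is equivariant.

Let $\xi$ lie in the diagonal $\g$. Then $P_\xi-\nabla_\xi$ is an endomorphism of $E$, so it has a single eigenvalue. Since $\xi$ vanishes at $e$, the value of this endomorphism at $e$ is the isotropy action of $\xi$. Thus the $\tilde G$-module $E_e$ has a single weight, so $\tilde G$ acts on it by a character $\chi$. We twist the equivariant structure by $\chi^{-1}\boxtimes1$.
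\end{proof}

\subsection{A criterion in arbitrary rank}

We return to the wonderful compactification of an adjoint group. Let $z\in Y$ be the point fixed by $B\times B^-$. For $t\in T$ we have $\cS_t=\{(\mathrm{Ad}(t)\xi,\xi);\,\xi\in\g\}$. Passing to the limit $t\to z$, we find
\begin{equation}\label{Sz}
\cS_z=(\mathfrak n\oplus\mathfrak n^-)+\{(h,h);\,h\in\mathfrak t\}.
\end{equation}
The subbundle $\cS$ is Lagrangian for the difference of the Killing forms of the two factors, because this holds on $G$ (cf. \cite{EL}). Hence $\cS\cong\cT^\vee=\Omega^1_X(\log D)$.

\begin{proposition}\label{van}
We have $H^1_*(X,\Omega^1_X(\log D))=0$.
\end{proposition}

\begin{proof}
By (\ref{iso}) and $H^1_*(X,\cO)=0$, we must show that
$$(\g\oplus\g)\otimes H^0(X,L_\lambda)\to H^0(X,\cT\otimes L_\lambda)$$
is surjective for every $\lambda$. By (W3), we regard the target as a space of vector fields on $\tilde G$.

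Let $\Theta_{\mu\nu}$ be the isotypical component of type $V_\mu^*\boxtimes V_\nu$ in the space of all vector fields on $\tilde G$. Each of the two summands $\g_1,\g_2$ of $\g\oplus\g$ trivializes the tangent bundle of $\tilde G$. Hence
$$\Theta_{\mu\nu}\subset\g_1\otimes C_\nu\quad\text{and}\quad\Theta_{\mu\nu}\subset\g_2\otimes C_\mu.$$
If $\Theta_{\mu\nu}\ne0$, then $V_\mu$ occurs in $\g\otimes V_\nu$. So $\mu-\nu$ is zero or a root, and $\mu,\nu$ are comparable. We treat the case $\nu\le\mu$. The other case is symmetric, using $\g_2$.

The first inclusion makes $\Theta_{\mu\nu}$ a space of sections of $\cT\otimes L_\nu$. We claim that it restricts injectively to $Y$. By (\ref{Sz}), the kernel of $\g_1\otimes\cO_Y\to\cT|_Y$ is the homogeneous bundle with fiber $\mathfrak n$. Its twist by $L_\nu$ is filtered by the bundles $\cL^+(\nu-\beta)\boxtimes\cL^-(\nu)$, where $\beta$ runs over the positive roots. Therefore the kernel of
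$$\g_1\otimes C_\nu=H^0(Y,\g_1\otimes L_\nu)\to H^0(Y,\cT\otimes L_\nu)$$
involves only the modules $V_{\nu-\beta}^*\boxtimes V_\nu$. Since $\mu\ge\nu$, the claim follows.

Now let $0\ne v\in\Theta_{\mu\nu}\cap H^0(X,\cT\otimes L_\lambda)$. Comparing central characters, we have $\lambda-\nu=\sum c_i\alpha_i$ with $c_i\in\mathbb Z$. As a section of $\cT\otimes L_\lambda$, the field $v$ is $\prod t_i^{c_i}$ times the corresponding section of $\cT\otimes L_\nu$. By the claim, the latter vanishes identically on no $D_i$. Hence all $c_i\ge0$, and $v\in\g_1\otimes C_\nu\subset\g_1\otimes H^0(X,L_\lambda)$.
\end{proof}

\begin{theorem}\label{all}
For a vector bundle $E$ on $X$, the following are equivalent:
\begin{enumerate}
\item $E$ splits;
\item $H^1(X,\cEnd E\otimes\Omega^1_X(\log D))=0$;
\item $E$ has a logarithmic connection;
\item $E|_Y$ is diagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
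By Proposition \ref{van}, 1) implies 2). Since the obstruction to a connection lies in this group, 2) implies 3).

Assume 3), and give $E$ the equivariant structure of Proposition \ref{conn}. By (\ref{Sz}), the unipotent radical of the stabilizer of $z$ and the diagonal torus act trivially on $E_z$. So $E_z$ is a direct sum of characters $(-\lambda,\lambda)$, which is 4). Finally, 4) implies 1) by Proposition \ref{closed}.
\end{proof}

\subsection{Comparison with the toric case}

Let $G$ and $X$ be as in \S\ref{logc}. Let $\Sigma$ be the fan of $X$, and let $\overline T\subset X$ be the closure of a maximal torus. Kato's theorem \cite[Theorem 4.1]{Ka1} identifies the category of $G\times G$-equivariant bundles on $X$ with a category of $G$-modules carrying one filtration $F^\tau$ for each ray $\tau$ of $\Sigma$. The morphisms are the filtered $G$-maps. The module attached to $E$ is $E_e$, and $F^\tau$ is Klyachko's filtration \cite{Kl} of the toric bundle $E|_{\overline T}$.

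\begin{theorem}\label{regular}
A vector bundle $E$ on a complete regular embedding of a connected reductive group splits if, and only if, it has a logarithmic connection and $E|_{\overline T}$ splits.
\end{theorem}

\begin{proof}
Since $\Pic G$ is finite, every line bundle on $X$ has a power defined by a divisor supported on $D$. So its obstruction class vanishes, and the conditions are necessary.

Both conditions pass to direct summands, the second by the Krull--Schmidt theorem. For sufficiency we may thus assume that $E$ is indecomposable. Give it the structure of Proposition \ref{conn}. The group $1\times\ker(\tilde G\to G)$ acts on $E$ by a character. After a twist by an equivariant line bundle \cite[\S2.1.3]{Ka1}, the bundle $E$ is $G\times G$-equivariant and $G$ acts trivially on $E_e$.

The automorphism group of $E|_{\overline T}$ has a maximal torus centralized by $T$: take a maximal torus containing $T$ in the semidirect product. Since $E|_{\overline T}$ splits, the eigenbundles of this torus are $T$-stable line bundles. Hence $E_e$ has a basis adapted to all the filtrations $F^\tau$. As $G$ acts trivially, Kato's object is a direct sum of one-dimensional objects. Therefore $E$ splits.
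\end{proof}

\end{document}
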